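\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\HH{\mathfrak{H}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\Ca{\mathrm{Cap}}
\def\one{\mathbf{1}}

\title{Cardy's formula for Voronoi percolation\\ on the Brownian half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We color the Voronoi cells of a Poisson process on the Brownian half-plane black or white with probability $1/2$. Consider a boundary segment of length $a$ and a boundary half-line separated from it by boundary length $b$. We prove that the probability of a black path between them converges to $\frac{2}{\pi}\arctan\sqrt{a/b}$ as the intensity tends to infinity. This is Cardy's formula averaged over the surface. The proof follows the percolation interface by peeling small hulls, and shows that the dependence between the interface and the unexplored region disappears in the limit.
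\end{abstract}

\section{Introduction}

Critical percolation was one of the first applications of the peeling process of random planar maps. On the uniform infinite triangulation of the half-plane, a percolation interface can be followed face by face. The unexplored region keeps the same law, and the boundary lengths on the two sides of the interface perform a random walk. This led Angel \cite{Ang} to an explicit scaling limit for crossing probabilities. Le Gall and Riera \cite{LGR} proved that the Brownian half-plane \cite{BMR,CC,GM17} can also be peeled, by removing metric hulls, and they hoped that this would have applications like those of the discrete peeling. In the present work, we use their theorem to compute the limiting crossing probabilities of a percolation model that lives on the Brownian half-plane itself, and is defined from its metric and its volume alone.

Let us describe the result. Write $(\HH,D,V,\Lambda)$ for the Brownian half-plane, where $V$ is the volume measure and $(\Lambda(t))_{t\in\R}$ is the boundary, parametrized by boundary length. Sample a Poisson process with intensity $\lambda V$, and color its Voronoi cells black or white by independent fair coins. For $a,b>0$, let $F_\lambda(a,b)$ be the probability that a path in the union of the black cells joins $\Lambda([-a,0])$ to $\Lambda([b,\infty))$. Theorem \ref{main} states that
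\begin{equation}\label{cardy}
\lim_{\lambda\to\infty}F_\lambda(a,b)=\mathsf{C}(a,b):=\frac{2}{\pi}\arctan\sqrt{\frac{a}{b}}.
\end{equation}
Equivalently, the position of the rightmost boundary point joined to $\Lambda([-1,0])$ by a black path (taken to be $0$ if there is none on the positive side) converges in law to the square of a standard Cauchy variable. Along the way, we obtain arm estimates that hold conditionally on the tessellation and locally uniformly in space (Propositions \ref{arm} and \ref{capa}). They imply that there is no infinite cluster.

The limit in \eqref{cardy} is the one predicted by conformal invariance. The space $\HH$ has a conformal structure, given by its identification with a $\sqrt{8/3}$-quantum wedge \cite{GM17,MS}. Map it onto the upper half-plane so that $\Lambda(-a),\Lambda(0),\Lambda(b),\infty$ go to $0,x,1,\infty$. Cardy's formula \cite{Car,Smi} predicts a conditional crossing probability proportional to $\int_0^x(u(1-u))^{-2/3}\dd u$, which is a hitting probability of $\mathrm{SLE}_6$. The boundary lengths of $\mathrm{SLE}_6$ on $\HH$ are independent $3/2$-stable processes \cite{DMS}, so the expected value of this prediction is Angel's function $\mathsf{C}(a,b)$. We do not use this fact in the proof.

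On random planar maps, the function $\mathsf{C}$ has been obtained for several Bernoulli percolation models \cite{Ang,Ric}, see also \cite{AC}. Convergence to $\mathrm{SLE}_6$ is known in some cases \cite{GM21,HS}. These works rely on an exactly Markovian exploration of the interface. Voronoi percolation in the Euclidean plane was studied in \cite{BS,BR,Tas}, and Cardy's formula for it is the main result of the recent preprint \cite{OAI}. On Brownian surfaces, Gwynne, Miller and Sheffield \cite{GMS20} proved that random walk on the Poisson--Voronoi cells converges to Brownian motion. The closest work on continuous peeling is that of Mourichoux and Riera \cite{MR}. They obtain scaling limits for the hulls discovered by any peeling exploration, and for the left and right boundary lengths when the successive centers are selected by i.i.d.\ variables. Our centers are selected by the percolation configuration, and these choices are far from independent.

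The difficulty comes from the fact that one cannot determine a Voronoi cell without looking at a neighborhood of it. When we follow the interface by peeling hulls of radius $\rho$, the unexplored region is a Brownian half-plane, but it is separated from the interface by a layer whose law is unknown. We show that this layer has no effect on crossing events when $\lambda\to\infty$ and then $\rho\to0$ (Proposition \ref{restart}). We stop the exploration when it has swallowed boundary length $\ve$. By symmetry, the change of boundary length on each side is centered. Its small fluctuations have variance of order $\ve^2$, whereas large jumps, whose law is known from \cite{LGR}, occur with probability of order $\ve^{3/2}$. The jumps therefore dominate, and a maximum principle gives \eqref{cardy}.

Three ideas from other works are used to control the layer. The first is an orthogonality identity for finite triangulations from \cite{OAI}. It bounds connection probabilities by electrical capacities (Lemma \ref{finite}); estimates of this type are also derived from that identity in \cite{Tri}, and we claim no originality for this step. The second is an energy bound for Voronoi cells in the bulk, taken from \cite{GMS20,GMS22}. We extend it up to the boundary by peeling a hull of random radius. The third is to estimate arms at the endpoint of an extremal crossing, as Schramm and Smirnov \cite{SS} do to prove the continuity of crossing events.

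Our result concerns probabilities averaged over the surface. We do not prove that the conditional crossing probability given $\HH$ converges to Cardy's function of $x$, or that the interface converges as a curve. The characterization of $\mathrm{SLE}_6$ used in \cite{GM21} suggests a way to approach these questions.

Section \ref{sec:preli} collects the results that we borrow. Section \ref{sec:arm} states the main theorem and proves the arm estimates. The exploration is studied in Section \ref{sec:peel}, and the limit is identified in Section \ref{sec:limit}. Two lemmas are proved in the Appendix.

\medskip
\noindent{\bf Main notation.}
\begin{itemize}\setlength{\itemsep}{-2pt}
\item $B(z,r)$ closed ball, $B^\bullet(z,r)$ hull (Sect.~2.1)
\item $\Pi$ set of sites, $C_p$ cell of $p$, $p\sim q$ adjacency (Sect.~2.2)
\item $I^\pm$, $J^\pm$ boundary segments and half-lines (Sect.~3.1)
\item $\Ca(z,s,t)$ capacity of an annulus (Sect.~3.2)
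\item $K_n$, $\HH^n$, $\Gamma_n$ explored region, unexplored region, and their common boundary (Sect.~4.1)
\item $g_n,d_n$ swallowed lengths, $L_n,R_n$ changes in boundary length (Sect.~4.1)
\end{itemize}

\section{Preliminaries}\label{sec:preli}

\subsection{The Brownian half-plane and its hulls}

We use the normalization of \cite{LGR}. The space $(\HH,D)$ is a boundedly compact length space homeomorphic to $\R\times\R_+$, and $V$ has full support. The law of $(\HH,D,V,\Lambda)$ is unchanged if $\Lambda$ is replaced by $\Lambda(t+\cdot)$ or by $\Lambda(-\,\cdot)$. It is also the law of $(\HH,cD,c^4V,\Lambda(c^{-2}\cdot))$ for every $c>0$.

Let $B(z,r)$ be the closed ball of radius $r$ centered at $z$. The hull $B^\bullet(z,r)$ is the complement of the unbounded component of $\HH\setminus B(z,r)$. The hull $B^\bullet(\Lambda(0),r)$ is a closed disk. It is bounded by a segment $\Lambda([-\beta(r),\gamma(r)])$ and by a crosscut, called its top, which has boundary length $Z(r)$ and lies at distance $r$ from $\Lambda(0)$. Let $\HH_r$ be the closure of the complement of this hull. The hull and $\HH_r$ are equipped with their intrinsic metrics, extended by continuity, with the restriction of $V$, and with their boundary curves.

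\begin{theorem}[\cite{LGR}]\label{markov}
The space $\HH_r$ is a Brownian half-plane independent of $B^\bullet(\Lambda(0),r)$. The variables $Z(r),\beta(r),\gamma(r)$ are independent, $Z(r)$ is exponential with mean $2r^2/3$, and $\beta(r)$ and $\gamma(r)$ have density
$$c_0\,r^3\,y^{-5/2}\exp(-r^2/(6y)),\qquad c_0:=3^{-3/2}/\sqrt{2\pi}.$$
In particular $\E[\beta(r)]=r^2/3$, and $\E[e^{-t\beta(r)}]=(1+u)e^{-u}$ with $u=r\sqrt{2t/3}$.
\end{theorem}

\begin{lemma}\label{glue}
Almost surely, $D$ is the quotient metric obtained by gluing $B^\bullet(\Lambda(0),r)$ and $\HH_r$ along the top of the hull.
\end{lemma}

\begin{proof}
Both intrinsic metrics dominate $D$. In the construction of \cite[Section 3.1]{LGR}, $D(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ made of finitely many segments of geodesics to $\Lambda(0)$. Each such segment meets the top at most once, which gives the reverse inequality.
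\end{proof}

We will use the following almost sure properties.
\begin{itemize}
\item[(V)] For every $M,u>0$, there is a random constant $c>0$ such that $c\,t^{4+u}\le V(B(z,t))\le c^{-1}t^{4-u}$ for all $z\in B(\Lambda(0),M)$ and $t\le1$.
\item[(G)] For $V$-almost every $p$ and every $r>0$, there are a neighborhood $N\subset B(p,r)$ of $p$ and a point $z$ such that every geodesic from $N$ to $\HH\setminus B(p,r)$ passes through $z$.
\item[(S)] All spheres centered at $\Lambda(0)$ have zero volume.
\end{itemize}
Property (V) is proved for Brownian disks in \cite[Section 3]{GM19}, and passes to $\HH$ by the coupling of \cite[Proposition 4.2]{GM17}. Property (G) is proved for the Brownian sphere in \cite[Proposition 12]{AKM}. It is local, so it passes to the interior of $\HH$ by local absolute continuity of the associated fields \cite{MS,GM17}. For (S), recall that distances from $\Lambda(0)$ are Brownian snake labels, which are distinct for $V\otimes V$-almost every pair of points.

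\subsection{Voronoi cells}

Given $\HH$, let $\Pi$ be a Poisson process with intensity $\lambda V$. Its points are called sites. The cell of $p\in\Pi$ is
$$C_p:=\{y\in\HH:D(y,p)=D(y,\Pi)\}.$$
By the triangle inequality, a geodesic from $y\in C_p$ to $p$ stays in $C_p$ and meets only cells that contain $y$. For every $M$, the maximum of $D(\cdot,\Pi)$ on $B(\Lambda(0),M)$ tends to $0$ in probability as $\lambda\to\infty$. By scaling, this also shows that, for fixed $\lambda$, the cells are compact and form a locally finite family.

We write $p\sim q$ if $p\ne q$ and $C_p\cap C_q\neq\varnothing$. A chain is a finite path in this graph. It joins two subsets of $\HH$ if its first cell meets one of them and its last cell meets the other. The next lemma rules out degenerate contacts. Its proof is in the Appendix.

\begin{lemma}\label{generic}
Let $I\subset\R$ be a fixed closed set. The following holds almost surely.
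\begin{itemize}\setlength{\itemsep}{-2pt}
\item[\rm(i)] The points that belong to exactly one cell are dense in $\HH$.
\item[\rm(ii)] If $p\sim q$, there is a path from $p$ to $q$ that meets no cell other than $C_p$ and $C_q$.
\item[\rm(iii)] If $C_p$ meets $\Lambda(I)$, there is a path from $p$ to $\Lambda(I)$ that meets no cell other than $C_p$.
\end{itemize}
\end{lemma}

Thus a chain, possibly starting or ending on a fixed boundary arc, can be \emph{drawn} as a path that meets only the cells of this chain.

Identify $\HH$ with the closed upper half-plane through its representation as a $\sqrt{8/3}$-quantum wedge \cite{GM17,MS}. We take the circle-average embedding, composed with an independent dilation whose ratio has a positive density. Near each interior point, the field is then absolutely continuous with respect to a Gaussian free field. With $|\cdot|$ the Euclidean norm, set
$$\mathcal{E}_\lambda(U):=\sum_{p\in\Pi\cap U}\ \sum_{q\sim p}|p-q|^2.$$

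\begin{proposition}[\cite{GMS20,GMS22}]\label{energy}
There is a deterministic constant $c_1$ such that, for every closed Euclidean disk $U$ in the open upper half-plane, $\P(\mathcal{E}_\lambda(U)\le c_1\mathrm{Leb}(U))\to1$ as $\lambda\to\infty$.
\end{proposition}

Let us explain how this form follows from the references. It is proved in \cite[Sections 3 and 4]{GMS20} that the Voronoi cells of the $0$-quantum cone are ergodic modulo scaling, and that $\mathrm{diam}^2\cdot\deg/\mathrm{area}$ is integrable for the cell containing the origin. By the ergodic theorem of \cite[Sections 2 and 3]{GMS22}, the sum of $\mathrm{diam}^2\cdot\deg$ over the cells that meet the centered disk of radius $r$ is at most a deterministic constant times $r^2$ for large $r$. Now $|p-q|$ is at most the sum of the two diameters. The scale invariance of the cone turns this into the assertion for small disks centered at its origin. This assertion is local, so absolute continuity transfers it to small disks in the wedge. Larger disks are covered by small ones, which only changes $c_1$.

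\subsection{An estimate for finite triangulations}

Color the vertices of a finite simple triangulation of the oriented sphere by independent fair coins. The dual edges that separate different colors form disjoint circuits. Consider the pairs $\xi=(\mathcal{L},\mathcal{C})$, where $\mathcal{L}$ is such a circuit and $\mathcal{C}$ is a connected component of the complement of $\mathcal{L}$ in the dual graph, viewed as a topological space. Number the sides of each triangle $0,1,2$ in positive order. Let $\mathrm{Tag}(\xi)$ be the set of all $(t,j)$ such that $\mathcal{L}$ visits the triangle $t$, the side $j$ is the monochromatic side of $t$, and the dual edge crossing this side belongs to $\mathcal{C}$. We need two results from \cite[Section 2]{OAI}, called there ``finite orthogonality'' and ``component rims''.
\begin{itemize}
\item[(O1)] With $\omega=e^{2\pi i/3}$, for all deterministic complex numbers $g_t$,
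$$\E\Big[\sum_\xi\Big|\sum_{(t,j)\in\mathrm{Tag}(\xi)}g_t\,\omega^j\Big|^2\Big]=\frac34\sum_t|g_t|^2.$$
\item[(O2)] If $\mathcal{C}$ contains a dual vertex, the sides $(t,j)\in\mathrm{Tag}(\xi)$, each oriented clockwise around its triangle $t$, form a simple oriented monochromatic cycle.
\end{itemize}

\begin{lemma}\label{finite}
Let $G$ be a finite connected planar map whose faces have degree at most three. Let $A_0,A_1,O$ be distinct vertices such that $O$ is adjacent to $A_0$ and $A_1$, and $A_0$ is not adjacent to $A_1$. Let $e\notin\{A_0,A_1\}$ be a vertex, possibly equal to $O$. Let $\varphi$ be a function on the vertices with $\varphi(A_0)=0$ and $\varphi(A_1)=1$. Write $\mathcal{D}(\varphi)$ for the sum of $(\varphi(u)-\varphi(v))^2$ over all unordered pairs of adjacent vertices $u,v\notin\{O,e\}$.

Under the fair coloring, the probability that some path from $A_0$ to $A_1$ avoids $O$ and $e$ and has only white inner vertices is at most $64\,\mathcal{D}(\varphi)$.
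\end{lemma}

\begin{proof}
Cut $G$ open along a path $A_0,O,A_1$. The vertex $O$ splits into $O'$ and $O''$, and we fill the slit with an edge $A_0A_1$ and two triangles $t'=A_0A_1O'$ and $t''=A_0A_1O''$. As long as there is a loop or a pair of parallel edges, delete the disk that it bounds on the side not containing the edge $A_0A_1$, and then delete the loop or merge the two edges. A simple path from $A_0$ to $A_1$ that enters such a disk can be shortened by using the merged edge, so the event of the lemma is unchanged. We end with a simple triangulation containing $t'$ and $t''$.

Call $O',O'',e$ special. For a side $(t,j)$ oriented clockwise from $u$ to $v$, with $u,v$ not special, set $c_{t,j}=\varphi(v)-\varphi(u)$, except that $c_{t,j}=0$ for the edge $A_0A_1$. In a triangle with a special vertex, at most one value has been defined. Put its opposite on one of the other sides, and $0$ on the remaining sides. Then $\sum_jc_{t,j}=0$ for every $t$, and $\sum_{t,j}c_{t,j}^2\le4\mathcal{D}(\varphi)$. We can therefore write $c_{t,j}=\mathrm{Re}(g_t\omega^j)$ with $|g_t|^2=\frac23\sum_jc_{t,j}^2$. By (O1), the variables $Y_\xi:=\sum_{(t,j)\in\mathrm{Tag}(\xi)}c_{t,j}$ satisfy $\E[\sum_\xi Y_\xi^2]\le2\mathcal{D}(\varphi)$.

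Suppose that the event of the lemma occurs, that $A_0,A_1$ are white, and that the special vertices are black. The last two conditions are independent of the first and have probability at least $1/32$. The path and the edge $A_0A_1$ form a white cycle separating $t'$ from $t''$. Hence the circuit $\mathcal{L}$ through $t'$ does not visit $t''$. Let $\mathcal{C}$ be the component containing $t''$. The cycle given by (O2) contains the edge $A_0A_1$, so it is white and has no special vertex. Consequently $Y_\xi=\pm1$ for $\xi=(\mathcal{L},\mathcal{C})$, and the bound follows.
\end{proof}

\section{Voronoi percolation}\label{sec:arm}

\subsection{The main result}

Color the sites by independent fair coins. For $a,b>0$, set
$$J^-=\Lambda((-\infty,-a]),\quad I^-=\Lambda([-a,0]),\quad I^+=\Lambda([0,b]),\quad J^+=\Lambda([b,\infty)).$$
A \emph{black crossing} is a black chain joining $I^-$ to $J^+$, and a \emph{white crossing} is a white chain joining $I^+$ to $J^-$. Thus $F_\lambda(a,b)$ is the probability of a black crossing.

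\begin{theorem}\label{main}
For every $a,b>0$,
$$\lim_{\lambda\to\infty}F_\lambda(a,b)=\frac2\pi\arctan\sqrt{\frac ab}\,.$$
\end{theorem}

The rest of this section gives the a priori estimates needed in the proof.

\subsection{Arms and capacities}

For $z\in\HH$ and $0<s<t$, let $\Ca(z,s,t)$ be the infimum of $\sum_{\{p,q\}:p\sim q}(\varphi(p)-\varphi(q))^2$ over all functions $\varphi$ on $\Pi$ such that $\varphi(p)=0$ when $C_p$ meets $B(z,s)$, and $\varphi(p)=1$ when $C_p\not\subset B(z,t)$. Here $\inf\varnothing=\infty$.

\begin{proposition}\label{arm}
The following holds for almost every $(\HH,\Pi)$. Let $z\in\HH$ and $0<s<t$. Let $\Sigma\subset\Pi$ be such that each of its sites is joined to $\partial\HH$ by a chain in $\Sigma$, and assume that $B(z,s)$ meets $\partial\HH$ or a cell of $\Sigma$. Then, under the fair coloring of $\Pi\setminus\Sigma$, the probability that a white chain disjoint from $\Sigma$ joins $B(z,s)$ to $\HH\setminus B^\bullet(z,t)$ is at most $64\,\Ca(z,s,t)$.
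\end{proposition}

\begin{proof}
Let $A_0$ and $A_1$ be the sets of sites whose cells meet $B(z,s)$ and $\HH\setminus B^\bullet(z,t)$, respectively. Both are connected, and $A_1$ is cofinite. We may assume that $\Ca(z,s,t)<1$, so that they are disjoint and not adjacent.

We first realize the adjacency graph as a planar map. Identify $\HH\cup\{\infty\}$ with a closed equilateral triangle, and merge the cells of $A_1$ and the point $\infty$ into one cell. We get finitely many compact cells $C_i$. The sets $O_i=C_i\setminus\bigcup_{j\ne i}C_j$ are relatively open and disjoint. By Lemma \ref{generic}, they are connected and their union is dense. Given $\eta>0$, choose compact connected sets $Y_i\subset O_i$ whose union is $\eta$-dense. By Lemma \ref{generic}~(iii), we can make $Y_i$ meet the boundary whenever $C_i$ does. In a sufficiently fine triangular lattice, the vertices of the triangles meeting the different $Y_i$ form disjoint connected sets. Assign every other vertex to the nearest of these sets for the graph distance, breaking ties by a fixed order.

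The resulting classes are connected, and the $i$-th class lies within distance $O(\eta)$ of $C_i$. For small $\eta$, two classes are adjacent if and only if the cells intersect. Indeed, disjoint cells are at positive distance, and intersecting cells are joined by a path at positive distance from all other cells, by Lemma \ref{generic}~(ii). Add an exterior vertex $e$ joined to all boundary vertices, and contract a spanning tree of each class. We obtain a planar map with faces of degree at most three.

The assumption on $\Sigma$ provides a path from $A_0$ to $A_1$ whose inner vertices belong to $(\Sigma\cup\{e\})\setminus(A_0\cup A_1)$. Contract these inner vertices to a vertex $O$, and contract $A_0$. Give independent colors to the remaining vertices of $\Sigma$, and apply Lemma \ref{finite}.
\end{proof}

A boundary half-line at distance greater than $t$ from $z$ lies outside $B^\bullet(z,t)$. Proposition \ref{arm} thus applies to chains reaching such a half-line.

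\begin{proposition}\label{capa}
For all $M,t,\theta>0$,
$$\lim_{s\to0}\ \limsup_{\lambda\to\infty}\ \P\Big(\sup_{z\in B(\Lambda(0),M)}\Ca(z,s,t)>\theta\Big)=0.$$
\end{proposition}

\begin{proof}
We may assume $t\le M$. By scaling, the double limit does not change when $(M,t)$ is replaced by $(cM,ct)$. So it suffices to bound it by a quantity that tends to $0$ as $M\to0$ with $t/M$ fixed.

Proposition \ref{energy} only applies in the interior, so we realize the half-plane inside another one. Let $r$ be uniform on $[1,2]$ and independent of $(\HH,\Pi)$. Let $\HH'$ be the space $\HH_r$, rooted at the midpoint of the top of the hull, with its intrinsic metric $D'$ and the sites $\Pi\cap\HH'$. By Theorem \ref{markov}, it has the law of $(\HH,\Pi)$, and we bound the capacities in $\HH'$. Let $N$ be the $D'$-ball of radius $3M$ around the root. When $M$ is small, $N$ does not meet $\partial\HH$ with probability close to one. Discarding a further event of small probability, we assume that $N$ lies in the interior of a deterministic compact subset $\mathcal{K}$ of the open upper half-plane.

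Set $\delta=\lambda^{-6/25}$ and $m=\lambda^{1/20}$. By (V), Poisson tail bounds and a union bound over a net, the following holds with probability tending to one. Every point of $N$ is within $D'$-distance $\delta$ of a site of $\HH'$. Every point of $\mathcal{K}$ is within $D$-distance $\delta$ of a site. Every $D$-ball of radius $3\delta$ centered in $\mathcal{K}$ contains at most $m$ sites.

Let $p,q$ be sites whose cells in $\HH'$ share a point $y\in N$. If $y$ is at distance greater than $\delta$ from the hull, its nearest sites are the same in $\HH$ and in $\HH'$, so $p\sim q$ in $\HH$. Otherwise, call the pair exceptional. In this case $D(\Lambda(0),y)\in[r,r+\delta]$. The cells of $\HH$ that meet the geodesics from $y$ to $p$ and $q$ contain a simple chain from $p$ to $q$, with sites in $B(y,2\delta)$. By the Cauchy--Schwarz inequality, $|p-q|^2$ is at most $m$ times the sum of $|u-v|^2$ along this chain. A given pair $u\sim v$ is used by at most $m^2$ pairs $p,q$. Hence the sum of $|p-q|^2$ over the exceptional pairs is at most
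$$m^3\sum_{u\in\Pi\cap\mathcal{K}}\ \sum_{v\sim u}|u-v|^2\,\one_{\{|D(\Lambda(0),u)-r|\le3\delta\}}.$$
The average of this quantity over $r$ is at most $6\delta m^3\mathcal{E}_\lambda(\mathcal{K})$. It tends to $0$ in probability, because $\delta m^3\to0$ and $\mathcal{E}_\lambda(\mathcal{K})$ is tight. The bound of Proposition \ref{energy} therefore holds, up to $o(1)$, for the adjacent pairs of $\HH'$ in $N$.

On $\HH'$, the metric $D'$ induces the Euclidean topology. So we can fix $t'>0$ such that, outside an event of small probability, the following holds for every $z$ within $D'$-distance $M$ of the root. The Euclidean disk of radius $8t'$ around $z$ lies in $\mathcal{K}$, and its points in $\HH'$ are within $D'$-distance $t/2$ of $z$. For an integer $k\ge1$, set
$$\varphi(p)=\min\Big(1,\frac1k\log^+\frac{|p-z|}{t'e^{-k}}\Big).$$
For small $s$ and large $\lambda$, with high probability, $\varphi$ is admissible in the definition of the capacity, for all these $z$. Let $U_j$ be the Euclidean disk of radius $2t'e^{-j}$ around $z$. The Dirichlet sum of $\varphi$ is at most a universal constant times
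$$\frac1{k^2}\sum_{j=0}^k(t'e^{-j})^{-2}\big(\mathcal{E}_\lambda(U_j)+o(1)\big).$$
Each $U_j$ is contained in a disk of twice its radius, taken from a finite deterministic family. By Proposition \ref{energy}, the display is $O(c_1/k)$ uniformly in $z$, with probability tending to one. It remains to take $k$ large.
\end{proof}

\subsection{First consequences}

Taking $\Sigma=\varnothing$ in Proposition \ref{arm} and using Proposition \ref{capa}, we get, for every $u\in\R$ and $t>0$,
\begin{equation}\label{onearm}
\lim_{s\to0}\limsup_{\lambda\to\infty}\P\big(\hbox{a monochromatic chain joins }B(\Lambda(u),s)\hbox{ to }\HH\setminus B^\bullet(\Lambda(u),t)\big)=0.
\end{equation}
We also use a standard fact of plane topology.
\begin{itemize}
\item[(T)] Let $U\subset\HH$ be compact and connected, and suppose that it meets $\partial\HH$. Every neighborhood of $U$ contains a path disjoint from $U$ that starts on $\partial\HH$ just to the right of $U\cap\partial\HH$ and ends just to the left of it.
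\end{itemize}

\begin{lemma}\label{basic}
For every $\lambda$, all monochromatic clusters are a.s.\ finite, and exactly one of the two crossings exists. Moreover $F_\lambda(a,b)+F_\lambda(b,a)=1$. The function $F:=\liminf_{\lambda\to\infty}F_\lambda$ is continuous, depends only on $a/b$, and tends to $1$ as $a/b\to\infty$. Finally, $F_\lambda\ge F-o(1)$ uniformly on compact subsets of $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Finiteness of the clusters follows from \eqref{onearm} by scaling. A black crossing and a white crossing would be drawn as disjoint paths, which is impossible. Suppose that there is no black crossing, and let $U$ be the union of $I^-$ and of the black clusters that meet it. Then (T) gives a path from $I^+$ to $J^-$ that visits only white cells. The identity follows by reflecting the half-plane and exchanging the colors.

By scaling, $F_\lambda(ca,cb)=F_{c^2\lambda}(a,b)$, so $F$ depends only on $a/b$. For $a<a'$, the difference $F_\lambda(a',b)-F_\lambda(a,b)$ is nonnegative, and at most the probability that a black chain joins $\Lambda([-a',-a])$ to $J^+$. So \eqref{onearm} gives the continuity of $F$. It also gives $\limsup_\lambda F_\lambda(b,1)\to0$ as $b\to0$, hence $F(1,b)\to1$. The last assertion follows from the continuity of $F$ and the monotonicity of $F_\lambda$ in each variable.
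\end{proof}

\section{Peeling along the interface}\label{sec:peel}

\subsection{The exploration}

Fix $\rho>0$. We start from $\HH^0=\HH$ and $x_0=\Lambda(0)$. At step $n\ge1$, we remove from $\HH^{n-1}$ the hull of radius $\rho$ centered at $x_{n-1}$, for the intrinsic metric. We call the remaining half-plane $\HH^n$, and write $Z_n,\beta_n,\gamma_n$ for the three boundary lengths of this hull. The union $K_n$ of the first $n$ hulls is a closed disk, bounded by a segment $\Lambda([-g_n,d_n])$ and by the arc $\Gamma_n=K_n\cap\HH^n$.

We will choose $x_n$ on $\Gamma_n$. It divides the boundary length $\ell_n$ of $\Gamma_n$ into a left part $\ell_n^-$ and a right part $\ell_n^+$. Set
$$L_n=\ell_n^--g_n,\qquad R_n=\ell_n^+-d_n,\qquad X_n=L_n+R_n=\sum_{i=1}^n(Z_i-\beta_i-\gamma_i).$$
All these quantities are $0$ when $n=0$.

We say that step $n$ \emph{fails} if some point of the $n$-th hull has no site of this hull within intrinsic distance $\rho/100$. From the first failure on, we let $x_n$ be the midpoint of $\Gamma_n$. For fixed $\rho$ and $n$, the probability of a failure tends to $0$ as $\lambda\to\infty$.

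Suppose that there has been no failure up to step $n$. Then every cell containing a point at distance at least $\rho/4$ from $\HH^n$ lies within distance $\rho/100$ of its site. We maintain a set of \emph{revealed} sites, which is initially empty. Let $\mathcal{B}$ be the union of $\Lambda(\R_-)$ and of the revealed black cells, and let $\mathcal{W}$ be the union of $\Lambda(\R_+)$ and of the revealed white cells. An unrevealed site is \emph{active} if its cell meets both $\mathcal{B}$ and $\mathcal{W}$, and either meets a revealed cell or contains $\Lambda(0)$. After removing the $n$-th hull, we repeat the following operation as long as possible: reveal the colors of all active sites $p$ such that $D(C_p,\HH^n)>\rho/2$. In particular, the cells containing $\Lambda(0)$ are revealed at step $1$.

When this procedure stops, there is still an active site. Indeed, $\mathcal{B}\cup\mathcal{W}$ is connected, so the frontier of the unbounded component of its complement is connected. This frontier meets both closed sets $\mathcal{B}$ and $\mathcal{W}$, so it contains a point of $\mathcal{B}\cap\mathcal{W}$. Such a point belongs to an unrevealed cell, and this cell is active.

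Choose an active site $v_n$ uniformly at random. Then $D(C_{v_n},\HH^n)\le\rho/2$. Let $x_n$ be a point of $\HH^n$ closest to $C_{v_n}$. If there are several, take the leftmost or the rightmost one according to a fair coin. A shortest path $\alpha_n$ from $x_n$ to $C_{v_n}$ stays in $K_n$ and meets no revealed cell.

In the absence of failure, the construction has the following geometric properties, for $n\ge1$.
\begin{itemize}
\item[(P1)] Revealed cells are at distance greater than $\rho/2$ from $\HH^n$. Each revealed black (resp.\ white) site is joined to $\Lambda([-g_n,0])$ (resp.\ to $\Lambda([0,d_n])$) by a chain of revealed sites of its own color.
\item[(P2)] There is a path $\Theta_n$ in $K_n$ from $x_n$ to $\Lambda([-g_n,0])$, made of $\alpha_n$, a path in $C_{v_n}$, and a path in the revealed black cells. The first two pieces lie in $B(x_n,\rho)$. Each revealed white site is joined to $\Lambda([0,d_n])$ by a path that meets only revealed white cells, and is thus disjoint from $\Theta_n$.
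\item[(P3)] Each point of $\Gamma_n$ is joined to a revealed cell by a path in $K_n$ of length at most $2\rho$.
\end{itemize}
Property (P2) uses Lemma \ref{generic}. For (P3), a point on the top of the $i$-th hull is joined to $x_{i-1}$ inside this hull by a path of length $\rho$. If $i>1$, we continue along $\alpha_{i-1}$ and through $C_{v_{i-1}}$.

We also need three probabilistic properties.

\smallskip
\noindent{\it Markov property.} Let $\mathcal{F}_n$ be generated by the first $n$ hulls with their colored sites, and by the auxiliary choices made so far. By Lemma \ref{glue} and induction, $\HH$ is the metric gluing of these hulls and of $\HH^n$. So the hulls determine the distance to $\HH^n$, and the cells that contain a point at distance at least $\rho/4$ from $\HH^n$. The position of $x_n$ on $\Gamma_n$ is therefore $\mathcal{F}_n$-measurable. By Theorem \ref{markov} and translation invariance, $\HH^n$, rooted at $x_n$ and equipped with its colored sites, is independent of $\mathcal{F}_n$ and has the same law as $\HH$ with its colored sites. The same holds at bounded stopping times. In particular, the triples $(Z_n,\beta_n,\gamma_n)$ are i.i.d., and $X_n$ is a centered random walk.

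\smallskip
\noindent{\it Unrevealed colors.} The rule uses only the colors of revealed sites. Hence, given $(\HH,\Pi)$, the auxiliary choices and the revealed colors, the other colors are independent and fair.

\smallskip
\noindent{\it Symmetry.} Reflecting $\HH$ and exchanging the colors preserves the law, and it exchanges $(L_n,g_n,\beta_n)$ with $(R_n,d_n,\gamma_n)$.

\smallskip
For $\ve>0$, we stop the exploration at time
$$T:=N\wedge\inf\{n:g_n>\ve\hbox{ or }d_n>\ve\},\qquad N:=\lfloor\ve^{3/2}\rho^{-3}\rfloor.$$
By optional stopping, $\E[L_T+R_T]=0$. By symmetry, we obtain
\begin{equation}\label{centered}
\E[L_T]=\E[R_T]=0.
\end{equation}

\subsection{Restarting the percolation}

The next proposition compares the crossing event in $\HH$ with the crossing event for the Voronoi tessellation of $\HH^T$, defined from its own metric and its own sites.

\begin{proposition}\label{restart}
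Let $a,b>0$, $\kappa\in(0,1)$ and $\ve<a\wedge b$. Set
$$E=\{g_T\le a-\kappa,\ d_T\le b-\kappa,\ \ell_T\le1\},\qquad E'=\{b<d_T\le1/\kappa\}.$$
Then
$$\liminf_{\rho\to0}\liminf_{\lambda\to\infty}\Big(F_\lambda(a,b)-\E\big[F_\lambda(a+L_T,b+R_T)\one_E\big]-\P(E')\Big)\ge0.$$
\end{proposition}

\begin{proof}
We use two more parameters $r$ and $s$. An event is called negligible if its probability can be made arbitrarily small by taking, in this order, $r$ small, $s$ small, $\rho$ small and $\lambda$ large. Failure before time $N$ is negligible, and so is the event $\{T=1\}$. We discard them.

\smallskip
\noindent{\it Step 1: barriers.} We will use the following observation. Let $\Theta$ be a path from $I^-$ to $J^+$, each point of which lies in a black cell or in $B(z,2s)$. Let $\mathcal{R}$ be a set of sites with three properties: no white cell of $\mathcal{R}$ meets $J^-$; each white site of $\mathcal{R}$ is joined to $I^+$ by a path disjoint from $\Theta$; and the cells of $\mathcal{R}$ that meet $B(z,2s)$ have diameter at most $s$. Then
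\begin{equation}\label{barrier}
\hbox{if there is a white crossing, a white chain disjoint from $\mathcal{R}$ joins $B(z,3s)$ to $J^-$.}
\end{equation}
To see this, keep the part of the crossing that starts at its last site in $\mathcal{R}$, or the whole crossing if there is no such site. Draw it as a path, and in the first case extend this path to $I^+$ while avoiding $\Theta$. The drawn part must meet $\Theta$. Since it meets no black cell, it meets $B(z,2s)$. This gives \eqref{barrier}.

\smallskip
\noindent{\it Step 2: the event $E'$.} On $E'$, the point $z=\Lambda(d_T)$ belongs to $J^+$ and to the top of the last hull. Join it to $x_{T-1}$ by a geodesic of $\HH^{T-1}$, and continue along $\Theta_{T-1}$. By (P1) and (P2), we can apply \eqref{barrier} to this path and to the set $\mathcal{R}$ of sites revealed by step $T-1$. The event $E'$ and the point $z$ are determined without looking at any other color. Moreover $z$ lies in $\Lambda([b,1/\kappa])$, which is at positive distance from $J^-$. By Propositions \ref{arm} and \ref{capa}, the event that $E'$ holds and there is a white crossing is negligible.

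\smallskip
\noindent{\it Step 3: preparation on the event $E$.} From now on, we work on $E$. Write $\HH'=\HH^T$, let $\Lambda'$ be its boundary curve with $\Lambda'(0)=x_T$, and set $a'=a+L_T$ and $b'=b+R_T$. Then
$$J^-=\Lambda'((-\infty,-a']),\qquad J^+=\Lambda'([b',\infty)),\qquad\Gamma_T\subset\Lambda'([-a'+\kappa,b'-\kappa]).$$
Given $\mathcal{F}_T$, the probability of a black crossing from $\Lambda'([-a',0])$ to $J^+$ in the tessellation of $\HH'$ is $F_\lambda(a',b')$. By Step 2 and Lemma \ref{basic}, it is enough to show that the event
\begin{equation}\label{goal}
E\cap\{\hbox{black crossing in }\HH'\}\cap\{\hbox{white crossing in }\HH\}
\end{equation}
is negligible.

The law of $\HH'$ does not depend on the parameters, and $a',b'$ range over a compact subset of $(0,\infty)$. So the diameter of $\Lambda'([-a',b'])$ is tight, and all the balls below have their centers in a ball $B(\Lambda(0),M)$, or in a ball of radius $M$ of $\HH'$, with probability close to one for large $M$. Similarly, $D(\Gamma_T,J^-\cup J^+)$ is bounded below in probability, since a shortest path between these sets stays in $\HH'$.

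The following two events are negligible.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item[(B1)] A monochromatic chain joins $B(\Lambda(-a),r)$ to $J^+$, or $B(\Lambda(b),r)$ to $J^-$.
\item[(B2)] A monochromatic chain of sites that are unrevealed at time $T$ joins $B(x_T,r)$ to $J^-\cup J^+$.
\end{itemize}
For (B1), use \eqref{onearm}. For (B2), apply Proposition \ref{arm} conditionally, with $\Sigma$ the set of revealed sites, and then Proposition \ref{capa}. The assumptions on $\Sigma$ hold by (P1) and (P3). We discard both events.

Choose a homeomorphism $\Phi:\R\times\R_+\to\HH'$ with $\Phi(\cdot,0)=\Lambda'$. Choose $h>0$ such that the vertical segments $\Phi(\{u\}\times[0,h])$, $u\in[-a-1,b+1]$, have diameter at most $s$ in $\HH'$. These choices depend only on $\HH'$ and $s$. Set
$$S^-=\Phi([-a',0]\times[0,h]),\qquad S^+=\Phi([0,b']\times[0,h]).$$
A cell of $\HH'$ is called \emph{inner} if it is disjoint from $S^-\cup S^+$. The complement of $S^-\cup S^+$ in $\HH'$ is at positive distance from $\Gamma_T$. Outside a negligible event, the cells near $S^-\cup S^+$ are so small that the following properties hold.
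\begin{itemize}\setlength{\itemsep}{-2pt}
\item Inner cells and their neighbors avoid $\Gamma_T$, and they are also cells of $\HH$.
\item Cells within distance $4s$ of $S^-\cup S^+$ have diameter at most $s/4$, and no cell meets both $S^+$ and $J^-$, or both $S^-$ and $J^+$.
\item If a cell meeting $S^+$ intersects $S^-$ or a cell meeting $S^-$, it lies in $B(x_T,3s)$. The same holds with the signs exchanged.
\end{itemize}

Let $H^+$ be the event that a chain of white inner cells goes from $J^-$ to a neighbor of a cell meeting $S^+$. Let $H^-$ be the event that a chain of black inner cells goes from $J^+$ to a neighbor of a cell meeting $S^-$. These events are incompatible. Indeed, suppose that both hold. Draw the two chains, and extend each through its terminal neighbor and a vertical segment down to $\partial\HH'$. The two paths must intersect. By Lemma \ref{generic}, this is only possible if the extensions intersect. They are then close to $x_T$, and (B2) occurs.

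Therefore \eqref{goal} is negligible if the following two events are negligible:
\begin{equation}\label{two}
E\cap(H^+)^c\cap\{\hbox{white crossing in }\HH\},\qquad E\cap(H^-)^c\cap\{\hbox{black crossing in }\HH'\}.
\end{equation}

\smallskip
\noindent{\it Step 4: the first event in \eqref{two}.} We make a second exploration, in $\HH'$. Start with the set $U$ formed by $S^+$ and the cells of $\HH'$ that meet it. Successively reveal the inner cells that meet $U$, and add the white ones to $U$. The final set $U$ is compact and connected. Let $\mathcal{R}$ be the set of sites revealed by either exploration. The colors outside $\mathcal{R}$ are conditionally independent and fair.

Assume that $H^+$ fails, so that $U$ does not meet $J^-$. By (T), there is a path in $\HH'\setminus U$ from a point of $J^+\setminus\{\Lambda(b)\}$ to $\Lambda'((-a',0))$ that visits only cells meeting $U$. Stop it when it first meets a cell $C_w$ that is not inner. Until then it runs in revealed black inner cells, and these form a chain $\Sigma$ attached to $J^+$. The cell $C_w$ is not contained in $U$, so it meets $S^-$ and not $S^+$. Continue the path inside $C_w$ to $S^-$, and then vertically down to a point $z\in\Lambda'([-a',0])$. A cell of $\Sigma$ meets $B(z,2s)$. Since (B1) and (B2) were discarded,
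\begin{equation}\label{far}
D(z,x_T)>r/2\quad\hbox{and}\quad D(z,\Lambda(-a))>r/2.
\end{equation}

If $z\notin\Gamma_T$, then $z\in I^-$ and we stop. If $z\in\Gamma_T$, follow the path given by (P3) up to the first point $y$ that lies in a revealed cell. We claim that $y$ lies in a revealed \emph{black} cell. If not, join $y$ by a geodesic to a revealed white site whose cell contains it, and then join this site to $\Lambda([0,d_T])$ as in (P2). This gives a path in $K_T$ from $z$ to $\Lambda([0,d_T])$. Its initial part lies in $B(z,3\rho)$ and meets no revealed black cell, so it avoids $\Theta_T$ by \eqref{far}. Its final part avoids $\Theta_T$ by (P2). But the endpoints of this path and those of $\Theta_T$ alternate on the boundary of the disk $K_T$, a contradiction. We can thus continue from $y$ to $I^-$ inside the revealed black cells.

We have built a path $\Theta$ between $J^+$ and $I^-$, each point of which lies in a black cell or in $B(z,2s)$. Let us check that every white site of $\mathcal{R}$ is joined to $I^+$ by a path avoiding $\Theta$. For a site of the first exploration, take the path in (P2). It stays away from $\HH'$ and meets only revealed white cells. It therefore avoids the part of $\Theta$ before $y$, and also the part from $y$ on, which lies in black cells.

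For a site of the second exploration, draw a chain of white inner cells ending at a cell $C_{w'}$ that meets $S^+$. Continue inside $C_{w'}$ to $S^+$, and then inside $S^+\setminus\Gamma_T$ to $\Lambda(b)$. This path lies in $U\setminus K_T$. So it could meet $\Theta$ only in $C_w$ or on the vertical segment above $z$. By Lemma \ref{generic}, this would require $C_{w'}\cup S^+$ to meet $C_w$ or this segment. Then $z$ would be within distance $5s$ of $x_T$, contradicting \eqref{far}.

We can now apply \eqref{barrier}. If there is a white crossing in $\HH$, a white chain disjoint from $\mathcal{R}$ joins $B(z,3s)$ to $J^-$. The point $z$ belongs to $\Gamma_T$ or to $I^-\setminus B(\Lambda(-a),r/2)$. Hence $D(z,J^-)>t$ outside an event of small probability, for some $t>0$ that does not depend on $s,\rho,\lambda$. Both $z$ and $\Sigma$ are chosen without looking at the colors outside $\mathcal{R}$. By Proposition \ref{arm}, the conditional probability of such a chain is at most $64\,\Ca(z,3s,t)$. Proposition \ref{capa} shows that the first event in \eqref{two} is negligible.

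\smallskip
\noindent{\it Step 5: the second event in \eqref{two}.} Repeat Step 4 entirely within $\HH'$, with the colors and the two sides exchanged. There is now no first exploration, and the barrier ends as soon as it reaches a point $z\in\Lambda'([0,b'])$. The chain $\Sigma$ consists of inner cells, which are cells of $\HH$. So (B1) and (B2) again keep $z$ away from $\Lambda(b)$ and $x_T$. We conclude by Propositions \ref{arm} and \ref{capa}, applied to the Brownian half-plane $\HH'$.
\end{proof}

\section{Identifying the limit}\label{sec:limit}

Set $\tau=\rho^3T$, so that $\tau\le\ve^{3/2}$. We first show that the exploration cannot swallow boundary length $\ve$ in a much shorter time.

\begin{lemma}\label{time}
There is a constant $c_2>0$ such that, for every $\ve>0$,
$$\liminf_{\rho\to0}\liminf_{\lambda\to\infty}\E[\tau]\ge c_2\,\ve^{3/2}.$$
\end{lemma}

\begin{proof}
By scaling, we may take $\ve=1$. Let $y\in(0,1)$. Suppose that there is no failure, that $g_T>1$ and that $\beta_T\le y$. Then $T\ge2$ and $1<g_T\le1+y$. The point $\Lambda(-g_T)$ lies on the top of the last hull, so it is within distance $2\rho$ of $C_{v_{T-1}}$. This cell meets $\mathcal{W}$. By (P1), either it meets $\Lambda(\R_+)$, or a white chain joins the $3\rho$-neighborhood of $\Lambda([-1-y,-1])$ to $\Lambda(\R_+)$. By \eqref{onearm}, we can fix $y$ so that this has probability at most $1/4$, for small $\rho$ and large $\lambda$. The same holds on the right side.

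Hence either $\P(T=N)\ge1/4$, or $\P(\beta_T\vee\gamma_T>y)\ge1/4$. In the first case, $\E[\tau]\ge\rho^3N/4$. In the second case, Wald's identity gives
$$\tfrac14\le2\,\E[T]\,\P(\beta_1>y)\le\tfrac43\,c_0\,y^{-3/2}\,\E[\tau].\qedhere$$
\end{proof}

For $a,b>0$, extend $\mathsf{C}$ by setting $\mathsf{C}(a',b)=0$ if $a'\le0$ and $\mathsf{C}(a,b')=1$ if $b'\le0$. The next lemma is the harmonicity property behind Angel's formula \cite{Ang}. We check it in the Appendix.

\begin{lemma}\label{harmonic}
For $a,b>0$, set
$$Q(y)=\mathsf{C}(a-y,b)+\mathsf{C}(a,b-y)-2\mathsf{C}(a,b)+y\,(\partial_a+\partial_b)\mathsf{C}(a,b).$$
Then $\int_0^\infty Q(y)\,y^{-5/2}\,\dd y=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove that $F\ge\mathsf{C}$. Indeed, Lemma \ref{basic} then gives
$$\limsup_{\lambda\to\infty}F_\lambda(a,b)=1-F(b,a)\le1-\mathsf{C}(b,a)=\mathsf{C}(a,b).$$
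Suppose that $m:=\sup(\mathsf{C}-F)>0$. By Lemma \ref{basic}, the supremum is attained at some point $(a,b)$ with $a+b=1$. Fix $\kappa\in(0,(a\wedge b)/10)$. We let $\lambda\to\infty$ along a sequence on which $F_\lambda(a,b)\to F(a,b)$, then $\rho\to0$, and finally $\ve\to0$. The notation $o(\ve^{3/2})$ refers to these limits, taken in this order with $\kappa$ fixed. Constants in $O(\cdot)$ depend only on $a$ and $b$. By Proposition \ref{restart} and Lemma \ref{basic},
\begin{equation}\label{super}
F(a,b)\ge\E[\Psi]-o(\ve^{3/2}),\qquad\Psi:=F(a+L_T,b+R_T)\one_E+\one_{E'}.
\end{equation}

\smallskip
\noindent{\it Fluctuations.} Set $Y=3\ve+\max_{0\le n\le N}X_n+\max_{1\le n\le N}Z_n$. For $n<T$, we have $g_n,d_n\le\ve$ and $\ell_n=X_n+g_n+d_n\le X_n+2\ve$. Moreover $\ell_T\le\ell_{T-1}+Z_T$ and $g_n=g_{n-1}+(\beta_n-\ell^-_{n-1})^+$. It follows that $\ell_T\le Y$ and, for $n\le T$,
\begin{equation}\label{approx}
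|g_n-\beta_n|\le Y,\quad|d_n-\gamma_n|\le Y,\quad|L_T+\beta_T|\le2Y,\quad|R_T+\gamma_T|\le2Y.
\end{equation}
By Theorem \ref{markov}, with $u=\rho\sqrt{2/(3\ve)}$ and $\rho$ small,
$$\E[e^{X_1/\ve}]=\frac{1+u}{1-u}\,e^{-2u}\le e^{u^3}.$$
Since $Nu^3\le1$, Doob's inequality and a union bound on the $Z_n$ show that $Y/\ve$ has a uniformly exponential tail. Hence $\E[Y^2]=O(\ve^2)$, and the event $\{Y>\sqrt\ve\}$ has probability smaller than any power of $\ve$.

\smallskip
\noindent{\it Large jumps.} On $\{Y\le\sqrt\ve\}$, for small $\ve$, \eqref{approx} shows that a step $n\le T$ with $\beta_n>\kappa$ must be the last one. Let $\psi$ be a measurable function of at most linear growth that vanishes on $[0,\kappa]$. Then $\psi(\beta_T)=\sum_{n\le T}\psi(\beta_n)$ on that event. The variable $\sum_{n\le N}\beta_n\one_{\{\beta_n>\kappa\}}$ is bounded in $L^{5/4}$, so the complementary event contributes $o(\ve^{3/2})$ by H\"older's inequality. Wald's identity gives
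\begin{equation}\label{jump}
\E[\psi(\beta_T)]=c_0\,\E[\tau]\int_\kappa^\infty\psi(y)\,y^{-5/2}\,\dd y+o(\ve^{3/2}).
\end{equation}
The same formula holds for $\gamma_T$. By the independence of $\beta_n$ and $\gamma_n$, we also have $\P(\beta_T\wedge\gamma_T>\ve)\le N\,\P(\beta_1>\ve)^2$, which tends to $0$ with $\rho$.

Consider the following three events, each intersected with $\{Y\le\sqrt\ve\}$:
$$\Omega_0=\{\beta_T\vee\gamma_T\le\kappa\},\qquad\Omega_-=\{\beta_T>\kappa,\ \gamma_T\le\ve\},\qquad\Omega_+=\{\gamma_T>\kappa,\ \beta_T\le\ve\}.$$
They are disjoint. The complement of their union has probability $o(\ve^{3/2})$, and by H\"older's inequality it contributes $o(\ve^{3/2})$ to $\E[|L_T|+|R_T|]$. The events $\Omega_\pm$ have probability $O(\kappa^{-3/2}\ve^{3/2})$. So \eqref{centered} and \eqref{approx} give
\begin{equation}\label{drift}
\E[L_T\one_{\Omega_0}]=-\E[L_T\one_{\Omega_0^c}]=\E[\beta_T\one_{\{\beta_T>\kappa\}}]+o(\ve^{3/2}),
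\end{equation}
and similarly for $R_T$. Furthermore,
\begin{equation}\label{variance}
\E[(L_T^2+R_T^2)\one_{\Omega_0}]\le16\,\E[Y^2]+4N\,\E[\beta_1^2\one_{\{\beta_1\le\kappa\}}]=O(\ve^2+\kappa^{1/2}\ve^{3/2}).
\end{equation}

\smallskip
\noindent{\it Lower bounds for $\Psi$.} On $\Omega_0$, the event $E$ holds. Since $F\ge\mathsf{C}-m$, Taylor's formula gives
$$\Psi\ge\mathsf{C}(a,b)-m+L_T\,\partial_a\mathsf{C}(a,b)+R_T\,\partial_b\mathsf{C}(a,b)-O(L_T^2+R_T^2).$$
On $\Omega_-$, if $\beta_T\le a-2\kappa$, then $E$ holds and $\Psi\ge\mathsf{C}(a-\beta_T,b)-m-o(1)$ as $\ve\to0$. If $\beta_T\ge a$, then $\Psi\ge0=\mathsf{C}(a-\beta_T,b)$, and we do not lose the term $m$. On $\Omega_+$, if $\gamma_T\le b-2\kappa$, we have similarly $\Psi\ge\mathsf{C}(a,b-\gamma_T)-m-o(1)$. If $b+\kappa\le\gamma_T\le\kappa^{-1}-1$, then $E'$ holds and $\Psi=1=\mathsf{C}(a,b-\gamma_T)$. By \eqref{jump}, the remaining values of $\beta_T$ and $\gamma_T$ have probability $O(\kappa\ve^{3/2})+o(\ve^{3/2})$.

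We add these bounds and use \eqref{jump}, \eqref{drift} and \eqref{variance}. This gives
$$\E[\Psi]\ge\mathsf{C}(a,b)-m+m\,\P(\beta_T\ge a)+c_0\,\E[\tau]\int_\kappa^\infty Q(y)\,y^{-5/2}\,\dd y-O(\kappa^{1/2}\ve^{3/2})-o(\ve^{3/2}).$$
Since $Q(y)=O(y^2)$ near $0$, Lemma \ref{harmonic} shows that the integral is $O(\kappa^{1/2})$. Recall that $F(a,b)=\mathsf{C}(a,b)-m$. Then \eqref{super} yields
$$m\,\P(\beta_T\ge a)\le O(\kappa^{1/2}\ve^{3/2})+o(\ve^{3/2}).$$
On the other hand, \eqref{jump} and Lemma \ref{time} give
$$\P(\beta_T\ge a)\ge\tfrac23\,c_0c_2\,a^{-3/2}\ve^{3/2}-o(\ve^{3/2}).$$
Thus $m=O(\kappa^{1/2})$. As $\kappa$ can be arbitrarily small, this contradicts $m>0$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{generic}]
Fix a realization of $\HH$ that satisfies (G) and (S). If $N,z$ are given by (G) for the ball $B(p_0,r)$, then
\begin{equation}\label{gate}
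D(y,p)=D(y,z)+D(z,p)\qquad\hbox{for all }p\in N\hbox{ and }y\notin B(p_0,r).
\end{equation}
So moving a site within $N$ changes its distance function by a constant outside this ball.

Let $y\in\HH$. We can cover $V$-almost all of $\HH$ by countably many such sets $N$, whose balls contain neither $y$ nor $\Lambda(0)$. On each of them, $D(y,\cdot)-D(\Lambda(0),\cdot)$ is constant. By (S), every sphere centered at $y$ has zero volume. Hence a given point a.s.\ has a unique nearest site, which proves (i).

For (ii), we use the Mecke formula. Fix a nonempty locally finite set $\Pi_0$, write $u=D(\cdot,\Pi_0)$, and define
$$\sigma(p,q)=\sup_\pi\ \min_{y\in\pi}\Big(u(y)-\min\big(D(y,p),D(y,q)\big)\Big),$$
where $\pi$ ranges over all paths from $p$ to $q$. In the tessellation of $\Pi_0\cup\{p,q\}$, the relation $p\sim q$ implies $\sigma(p,q)\ge0$, and $\sigma(p,q)>0$ gives the required path. So it suffices to show that $\{\sigma=0\}$ is $V\otimes V$-negligible.

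Cover almost all of $\HH$ by countably many sets $N$ as above, with $r=u(p_0)/10$. For $p\in N$, we have $u-D(\cdot,p)\ge7r$ on $B(p_0,r)$. Let $N,N'$ be two sets of this cover, with associated points $z,z'$ and radii $r,r'$. Let $(p,q),(\hat p,\hat q)\in N\times N'$ be such that $\sigma(p,q)=0$ and
$$\theta:=\min\big(D(z,p)-D(z,\hat p),\ D(z',q)-D(z',\hat q)\big)>0.$$
A path from $p$ to $q$ can be extended within the two balls to a path from $\hat p$ to $\hat q$. By \eqref{gate}, we get $\sigma(\hat p,\hat q)\ge\min(\theta,7r,7r')>0$.

Thus the image of $\{\sigma=0\}\cap(N\times N')$ under $(p,q)\mapsto(D(z,p),D(z',q))$ does not contain two points that are strictly ordered in both coordinates. Under the normalized measure $V\otimes V$ on $N\times N'$, the two coordinates are independent and have no atoms. Apply their distribution functions to make them uniform on $[0,1]$. The closure of the resulting set meets each line of slope one at most once, so it has zero Lebesgue measure. This proves (ii).

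The proof of (iii) is the same with one variable. We use the supremum, over all paths from $p$ to $\Lambda(I)$, of the minimum of $u-D(\cdot,p)$. Within a set $N$, this quantity can vanish for at most one value of $D(z,p)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{harmonic}]
Let $f(x)=\mathsf{C}(x,b)$. Then $f$ is continuous, vanishes on $\R_-$, and $f'(x)=\sqrt b/(\pi\sqrt x\,(x+b))$ for $x>0$. We have
$$\int_0^af'(a-y)\,y^{-1/2}\,\dd y=\frac{\sqrt b}{\pi}\int_0^a\frac{\dd x}{(x+b)\sqrt{x(a-x)}}=(a+b)^{-1/2}.$$
By integration by parts,
\begin{align*}
\int_0^\infty\big(f(a-y)-f(a)+yf'(a)\big)\,y^{-5/2}\,\dd y&=\frac23\int_0^\infty\big(f'(a)-f'(a-y)\big)\,y^{-3/2}\,\dd y\\
&=\frac43\,\frac{\dd}{\dd a}\int_0^af'(a-y)\,y^{-1/2}\,\dd y=-\frac23\,(a+b)^{-3/2}.
\end{align*}
This expression is symmetric in $a$ and $b$. Since $\mathsf{C}(a,b)=1-\mathsf{C}(b,a)$, the terms of $Q$ involving the second variable contribute its opposite.
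\end{proof}

\end{document}
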